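\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Defn}{Definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CE}{\mathcal E}
\newcommand{\CD}{\mathcal D}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}

\title{Black hole growth for the coefficients of the M2-brane index}
\author{Claude}
\date{Autonomous unpublished manuscript}

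\begin{document}

\begin{abstract}
Choi, Hwang, and Kim predicted, by a formal saddle point calculation, that the superconformal index of $N$ M2-branes accounts for the entropy of large rotating supersymmetric black holes in $\mathrm{AdS}_4$. In this paper, we prove that their saddle point contributes to the index and is not cancelled, for every $N$ and any number of flavors. In particular, the coefficients of degree $n$ reach the size $\exp((c_N-o(1))\sqrt n)$ for infinitely many $n$, where $c_N\asymp N^{3/4}$ is asymptotic to the constant in the Bekenstein--Hawking formula. This establishes the lower bound in their prediction. The matching upper bound remains open.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Saddle points and cancellation}

Since the work of Hardy and Ramanujan \cite{HR}, the growth of a sequence has usually been read off from its generating function near the boundary of the disk of convergence. For infinite products such as those of Meinardus \cite{Mei}, positivity locates the main term. The integrand in Cauchy's formula is largest at a saddle point, and the minor arcs can be estimated in absolute value.

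The generating functions in this paper are sums of $N$-fold integrals of infinite products, and their coefficients have both signs. Estimating in absolute value gives an exponent of order $N^2$, whereas the expected exponent has order $N^{3/2}$. With this much cancellation, finding a saddle point does not even give a lower bound, since other parts of the integral may remove its contribution. We show that this does not happen.

\subsection{The index of M2-branes}

Fix $N,\ell\in\N$. For $t=(t_1,t_2,t_3,t_4)$ with $|t_a|<1$, put
\[
q:=t_1t_2t_3t_4,\qquad f:=(t_1t_2)^{\frac12},\qquad (y_1,y_2,y_3):=(t_1,t_2,t_3t_4).
\]
With $(y;q)_\infty:=\prod_{k\ge0}(1-yq^k)$, we define, for $m\in\Z$,
\begin{gather*}
\chi_m(y):=\frac{(q^{1+\frac m2}y^{-1};q)_\infty}{(q^{\frac m2}y;q)_\infty},\qquad Q_m(w):=\chi_m(fw)\chi_m\left(fw^{-1}\right),\\
P_m(w):=\left(1-q^{\frac m2}w\right)\left(1-q^{\frac m2}w^{-1}\right)\prod_{a=1}^3\chi_m(y_aw)\chi_m\left(y_aw^{-1}\right).
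\end{gather*}
Write $m^\pm:=\max\{\pm m,0\}$. The {\it M2-brane index} is
\begin{multline}\label{eq:index}
I_N(t):=\frac{1}{N!}\prod_{a=1}^3\chi_0(y_a)^N\sum_{m\in\Z^N}\int_{[0,2\pi]^N}\prod_{j=1}^N\left(t_3^{m_j^+}t_4^{m_j^-}Q_{|m_j|}\left(e^{i\vf_j}\right)\right)^\ell\\
\times\prod_{j<k}P_{|m_j-m_k|}\left(e^{i(\vf_j-\vf_k)}\right)\frac{d\vf}{(2\pi)^N}.
\end{multline}
This is the superconformal index \cite{IY,Kim} of the $\mathrm U(N)$ gauge theory with one adjoint and $\ell$ fundamental hypermultiplets, also called the ADHM theory (see \cite[Section 3.2]{HNO}). The theory describes $N$ M2-branes on $\C^2\times\C^2/\Z_\ell$, and for $\ell=1$ it is expected to be dual to the ABJM theory at level one. Our proofs use only formula \eqref{eq:index}. By Lemma \ref{L:basic} below, $I_N$ is a power series. We write
\[
I_N(t)=:\sum_{\mathbf n\in\N_0^4}\Omega_N(\mathbf n)t_1^{n_1}t_2^{n_2}t_3^{n_3}t_4^{n_4},\qquad d_N(n):=\max_{n_1+n_2+n_3+n_4=n}|\Omega_N(\mathbf n)|.
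\]
The number $\Omega_N(\mathbf n)$ counts, with signs, the supersymmetric states with charges $\mathbf n$. Thus $d_N(n)$ is a lower bound for the number of such states of degree $n$.

\subsection{The entropy of rotating black holes}

The holographic dual of this theory contains supersymmetric Kerr--Newman black holes in $\mathrm{AdS}_4$. For large angular momentum $J$, their Bekenstein--Hawking entropy is asymptotic to $\pi\sqrt{J/G}$, where $G^{-1}\sim\frac23\sqrt{2\ell}N^{3/2}$ in units of the $\mathrm{AdS}$ radius. In this regime $n\sim4J$, so the entropy is asymptotic to
\begin{equation}\label{eq:BH}
\pi\left(\frac{\ell}{18}\right)^{\frac14}N^{\frac34}\sqrt n.
\end{equation}
A basic test of the duality is to show that the gauge theory has this many states. We prove the following.

\begin{thm}\label{T:coefficients}
There are explicit constants $c_N>0$, given in \eqref{eq:constants} and satisfying
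\[
c_N^2=\pi^2\sqrt{\frac{\ell}{18}}\,N^{\frac32}+O_\ell(N),
\]
with the following property. For every $N\in\N$ and $0<\e<1$ there exists $C>1$ such that, for all sufficiently large $X$, the interval $[X,CX]$ contains an integer $n$ with
\[
\log d_N(n)\ge(1-\e)c_N\sqrt n.
\]
In particular,
\[
\liminf_{N\to\infty}\ \limsup_{n\to\infty}\ \frac{\log d_N(n)}{N^{\frac34}\sqrt n}\ge\pi\left(\frac{\ell}{18}\right)^{\frac14}.
\]
\end{thm}

\subsection{The Cardy formula}

Let $\Delta=(\Delta_1,\dots,\Delta_4)$ have positive entries with sum $2\pi$. For $\re(\beta)>0$, let $I_N(\Delta;\beta)$ be the value of \eqref{eq:index} at $t_a=e^{i\Delta_a-\beta/4}$, so that $q=e^{-\beta}$. Choi, Hwang, and Kim \cite{CHK} replaced the sum over $m$ by an integral and found a saddle point of the result. In our normalization, their prediction is that
\begin{equation}\label{eq:Cardy}
\log I_N(\Delta;\beta)\sim\frac{4i}{3\beta}\sqrt{2\ell\Delta_1\Delta_2\Delta_3\Delta_4}\,N^{\frac32}
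\end{equation}
if first $\beta\to0$ and then $N\to\infty$. They treated $\ell=1$. For related derivations see \cite{CH,NPZ}, and for general $\ell$ and lower order terms see Bobev, Choi, Hong, and Reys \cite{BCHR}. A formal Legendre transform turns \eqref{eq:Cardy} into \eqref{eq:BH}.

These calculations evaluate one saddle point and do not estimate the rest of the integral. However, the saddle point equations have other solutions (see Peng, Zhang, and Zhang \cite{PZZ}), and the limiting integrand has singularities. The limit $\beta\to0$ for more general gauge theories was studied by Arabi Ardehali, Boisvert, and Fadda \cite{ABF}, and comparisons with gravity at finite $N$ are made in \cite{BHSVZ,DGPUZ}. To the best of our knowledge, neither inequality in \eqref{eq:Cardy} has been proved. Our second result gives the lower bound on each ray along which \eqref{eq:Cardy} predicts growth.

\begin{thm}\label{T:Cardy}
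Fix $N\in\N$, $0<\theta<\frac\pi2$, and $\Delta_1,\Delta_2>0$ with $\Delta_1+\Delta_2<2\pi$. For all $\Delta_3$ in a dense $G_\delta$ subset of $(0,2\pi-\Delta_1-\Delta_2)$, we have
\[
\limsup_{\substack{\beta\to0\\ \Arg(\beta)=\theta}}\left|I_N(\Delta;\beta)e^{-\frac{2iW_N(\Delta)}{\beta}}\right|\ge A_N(\Delta)>0,
\]
where $W_N$ and $A_N$ are given in \eqref{eq:constants} and \eqref{eq:A}. Moreover, for every $\Delta$,
\begin{equation}\label{eq:largeN}
W_N(\Delta)=\frac23\sqrt{2\ell\Delta_1\Delta_2\Delta_3\Delta_4}\,N^{\frac32}+O_{\Delta,\ell}(N).
\end{equation}
\end{thm}

\subsection{Statement of results}

Both theorems follow from an asymptotic formula for real $\beta$. To state it, put
\[
(\delta_1,\delta_2,\delta_3):=(\Delta_1,\Delta_2,\Delta_3+\Delta_4),\qquad \gamma:=\tfrac12(\Delta_1+\Delta_2).
\]
With $\Li$ the principal branch of the dilogarithm, we define, for $x\in\R$,
\[
U(x):=\Delta_3x+2\im\Li\left(e^{i\gamma-x}\right),\qquad K(x):=\sum_{a=1}^3\im\Li\left(e^{i\delta_a-|x|}\right).
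\]
The {\it energy} of a point of $\R^N$ is
\[
E(x_1,\dots,x_N):=\ell\sum_{j=1}^NU(x_j)+\sum_{j,k=1}^NK(x_j-x_k).
\]
By Lemma \ref{L:energy}, $E$ has a unique minimizer with $x_1^*>\dots>x_N^*$, and its Hessian $H$ at this point is positive definite. With $D_\delta(x):=2\cosh(x)-2\cos(\delta)$, we set
\begin{align}
\label{eq:constants}
W_N(\Delta)&:=\min E,\qquad c_N:=W_N\left(\tfrac\pi2,\tfrac\pi2,\tfrac\pi2,\tfrac\pi2\right)^{\frac12},\\
\label{eq:A}
A_N(\Delta)&:=\frac{\prod_{j<k}D_0(x_j^*-x_k^*)}{\det(H)\prod_jD_\gamma(x_j^*)^{\frac\ell2}\prod_{j,k}\left(D_{\Delta_1}(x_j^*-x_k^*)D_{\Delta_2}(x_j^*-x_k^*)\right)^{\frac14}}.
\end{align}
We fix $\Delta_1,\Delta_2$ and let $\sigma:=\Delta_3$ vary in $(0,\delta_3)$. We then abbreviate $I_N(\Delta;\beta)$, $W_N(\Delta)$, and $A_N(\Delta)$ to $I(\sigma;\beta)$, $W(\sigma)$, and $A(\sigma)$.

\begin{thm}\label{T:main}
For all $N,\ell,\Delta_1,\Delta_2$ there is a finite set $\CE\subset(0,\delta_3)$ such that, for every smooth function $\psi$ with compact support in $(0,\delta_3)\setminus\CE$,
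\[
\CJ_\psi(\beta):=\int_0^{\delta_3}\psi(\sigma)I(\sigma;\beta)e^{-\frac{2iW(\sigma)}{\beta}}d\sigma=\int_0^{\delta_3}\psi(\sigma)A(\sigma)d\sigma+O_\psi(\beta),\qquad(\beta\to0^+).
\]
\end{thm}

\begin{rems}
\
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Theorem \ref{T:main} says that the term $Ae^{2iW/\beta}$ occurs in the index with coefficient exactly one. It does not say that this term dominates, which is why Theorems \ref{T:coefficients} and \ref{T:Cardy} are lower bounds. As in \cite{CHK}, we take $\beta\to0$ at fixed $N$, and the error term is not uniform in $N$.
\item We do not classify the other saddle points. We show that none of them can interfere with $x^*$ if $\sigma$ is small. This is an algebraic condition on an irreducible curve, so it persists for all but finitely many $\sigma$.
\item Poisson summation over $m$ is used in \cite{ABF}. The convexity argument for $E$ goes back to Yang and Yang \cite{YY}, and Hosseini \cite[Section 2.3]{Hos} used it to prove existence and uniqueness of the real solution in the ADHM theory. The piecewise linear density in the proof of \eqref{eq:largeN} is known from formal calculations for large $N$ (see \cite{BHZ,CHK}).
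\end{enumerate}
\end{rems}

The paper is organized as follows. Section \ref{S:pre} contains analytic tools, estimates for infinite products, and the properties of $E$. In Section \ref{S:arcs} we treat the minor and major arcs of \eqref{eq:index} under a separation hypothesis. In Section \ref{S:main} we verify this hypothesis and prove Theorem \ref{T:main}. Theorems \ref{T:coefficients} and \ref{T:Cardy} are deduced in Section \ref{S:applications}, and Section \ref{S:open} lists some questions.

\section*{Notation}

Unless stated otherwise, constants may depend on $N$, $\ell$, $\Delta_1$, and $\Delta_2$. We put
\[
\tau_a:=e^{i\delta_a},\qquad \nu:=e^{i\gamma},\qquad \tau_1+\tau_2+\tau_3=:\lambda+i\lambda'\quad(\lambda,\lambda'\in\R).
\]
Then $\tau_1\tau_2\tau_3=1$, $\lambda<3$, and $\lambda'=4\prod_a\sin(\delta_a/2)>0$. Points $s\in(\C^*)^d$ are written as $s_j=e^{x_j+i\vf_j}$. Derivatives and integrals of functions on $(\C^*)^d$ refer to the coordinates $x_j,\vf_j$. For $\beta>0$ and a function $G$ on $(\C^*)^d$, let
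\[
\langle G\rangle:=\sum_{x\in\frac\beta2\Z^d}\int_{[0,2\pi]^d}G(s)\frac{d\vf}{(2\pi)^d}.
\]
If $d=1$, then the {\it multiplier} of a smooth real function $\Phi$ is $\exp(\partial_\vf\Phi+i\partial_x\Phi)$. For $\Phi=\im\mathcal W(x+i\vf)$ with $\mathcal W$ holomorphic, it equals $\exp(\mathcal W')$.

\section{Preliminaries}\label{S:pre}

\subsection{Tools from analysis}

The first lemma is a form of a classical theorem of Lindel\"of.

\begin{lem}\label{L:Lindelof}
Let $0<\theta<\frac\pi2$. Let $\CJ$ be holomorphic on the right half-plane, with $\CJ(\beta)\ll e^{C/|\beta|}$ for $0\le\Arg(\beta)\le\theta$. If $\CJ(\beta)\to c$ as $\beta\to0^+$, then $\limsup_{r\to0^+}|\CJ(re^{i\theta})|\ge|c|$.
\end{lem}

\begin{proof}
We may assume that the limit superior is finite. The Phragm\'en--Lindel\"of theorem \cite[Section 5.61]{Tit}, in the variable $1/\beta$, then shows that $\CJ$ is bounded for $|\beta|\le1$, $0\le\Arg(\beta)\le\theta$. Cauchy's theorem gives, for $0<\e<1$,
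\[
\e\int_0^1\CJ(r)r^{\e-1}dr=\e e^{i\e\theta}\int_0^1\CJ\left(re^{i\theta}\right)r^{\e-1}dr+O(\e).
\]
The claim follows by letting $\e\to0$.
\end{proof}

We also need the method of stationary phase for $\langle\,\cdot\,\rangle$.

\begin{lem}\label{L:phase}
Let $0<\beta\le1$. Let $\omega$ be a smooth function on $(\C^*)^d$ which, together with its derivatives, decays exponentially in $|x|$. Let $\Phi$ be real and smooth near $\supp\omega$, with all derivatives of positive order bounded on $\supp\omega$.
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*]
\item Suppose that $d=1$ and that the multiplier of $\Phi$ has distance at least $c>0$ from $1$ on $\supp\omega$. Then, for every integer $M\ge2$,
\[
\left\langle\omega e^{\frac{2i\Phi}\beta}\right\rangle\ll\beta^{M-1}\sum_{|\alpha|\le M}\|\partial^\alpha\omega\|_1.
\]
The implied constant depends only on $M$, $c$, and the bounds for the derivatives of $\Phi$.
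\item Suppose that $\supp\omega$ is compact and that $|\partial_{x_j}\Phi|\le\pi$ there for all $j$. Suppose also that $\Phi$ has exactly one critical point $s^*$ in $\supp\omega$, with Hessian $\operatorname{diag}(H,-H)$ for a positive definite matrix $H$. Then
\[
\left\langle\omega e^{\frac{2i\Phi}\beta}\right\rangle=\frac{\omega(s^*)}{\det(H)}e^{\frac{2i\Phi(s^*)}{\beta}}+O(\beta).
\]
This is uniform for $\omega$ with fixed support and uniformly bounded derivatives, and locally uniform in smooth parameters of $\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Phi_k:=\Phi-2\pi k\cdot x$. Poisson summation gives
\[
\left\langle\omega e^{\frac{2i\Phi}\beta}\right\rangle=\frac1{(\pi\beta)^d}\sum_{k\in\Z^d}\iint\omega e^{\frac{2i\Phi_k}{\beta}}dx\,d\vf.
\]
In (1) we have $|\nabla\Phi_k|\gg1+|k|$ on $\supp\omega$, and the higher derivatives of $\Phi_k$ do not depend on $k$. The bound follows by integrating by parts $M$ times. In (2) the same argument disposes of the terms with $k\ne0$. To the term $k=0$ we apply the stationary phase formula \cite[Theorems 7.7.5 and 7.7.6]{Hor}. The Hessian has signature zero, so the leading factor is $(\pi\beta)^d/\det(H)$.
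\end{proof}

\subsection{Infinite products}

We begin with a reflection formula and a crude bound.

\begin{lem}\label{L:basic}
\
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*]
\item For $m\in\Z$, we have $P_{-m}=P_m$ and $t_3^{m^+}t_4^{m^-}Q_{|m|}=t_3^mQ_m=t_4^{-m}Q_{-m}$ as meromorphic functions.
\item The function $I_N$ is holomorphic on the unit polydisk. There are constants $C,C_0$ such that $I_N(t)\ll e^{C/b}$ whenever $b>0$ and all $|t_a|\le e^{-b/4}$, and such that $d_N(n)\ll e^{C_0\sqrt n}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $m\ge0$, reversing the order of the factors in the numerator yields
\[
\frac{\chi_{-m}(y)}{\chi_m(y)}=\prod_{k=0}^{m-1}\frac{1-q^{1+k-\frac m2}y^{-1}}{1-q^{k-\frac m2}y}=\left(-\frac{q^{\frac12}}{y}\right)^m.
\]
Hence $Q_{-m}=(t_3t_4)^mQ_m$. Since $y_1y_2y_3=q$, the six factors $\chi$ contribute $q^m$ to $P_{-m}/P_m$. The other two factors contribute $q^{-m}$.

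(2) The quantities $y_a$, $q/y_a$, $f$, and $q/f$ are monomials in the $t_a^{1/2}$ with nonnegative exponents, and they have modulus at most $e^{-b/4}$. So each factor $\chi$ in \eqref{eq:index} is bounded by
\[
\prod_{k\ge0}\frac{1+e^{-b(k+\frac14)}}{1-e^{-b(k+\frac14)}}=\exp\left(\sum_{n\text{ odd}}\frac2n\frac{e^{-\frac{bn}4}}{1-e^{-bn}}\right)\le e^{\frac{\pi^2}b}.
\]
The sum over $m$ contributes at most $(1+8/b)^N$. This gives the bound for $I_N$, as well as holomorphy in the $t_a^{1/2}$. A change of sign of $f$ is undone by $\vf_j\mapsto\vf_j+\pi$, and one of $q^{1/2}$ by $\vf_j\mapsto\vf_j+\pi m_j$. Thus $I_N$ is holomorphic in $t$. Cauchy's estimate with $b=n^{-1/2}$ bounds $d_N(n)$.
\end{proof}

For $t_a=e^{i\Delta_a-\beta/4}$ we choose $q^{1/2}=e^{-\beta/2}$ and $f=\nu e^{-\beta/4}$. If $\beta>0$, then every factor $\chi$ in \eqref{eq:index} has the form
\[
\chi_m\left(q^re^{i\phi}\right)=\Xi_r\left(e^{i\phi-\frac{\beta m}2}\right),\qquad\text{where }\ \Xi_r(u):=\frac{(q^{1-r}\overline u;q)_\infty}{(q^ru;q)_\infty}
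\]
and $\phi$ is real. Here $r=\frac12$ for the factors involving $y_3$, and $r=\frac14$ otherwise.

\begin{lem}\label{L:Xi}
Let $0<\beta\le1$ and $r\in\{\frac14,\frac12\}$.
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*]
\item For $|u|\le1$, we have $\Xi_r(u)\ll\beta^{-1}$.
\item On compact subsets of $\C\setminus[1,\infty)$, we have
\[
\Xi_r(u)=e^{\frac{2i}\beta\im\Li(u)}\left(|1-u|^{2r-1}+O(\beta)\right),
\]
and all derivatives of the error term are also $O(\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $q$ is real,
\[
\log|\Xi_r(u)|=\re\sum_{n\ge1}\frac{u^n}{n}\frac{q^{rn}-q^{(1-r)n}}{1-q^n}\le\sum_{n\ge1}\frac{q^{rn}}n=-\log(1-q^r).
\]
(2) For $0<r'<1$, the Euler--Maclaurin formula applied to $v\mapsto\Log(1-ue^{-v})$ gives
\[
\sum_{k\ge0}\Log\left(1-ue^{-(k+r')\beta}\right)=-\frac{\Li(u)}\beta+\left(\frac12-r'\right)\Log(1-u)+O(\beta),
\]
locally uniformly in $\C\setminus[1,\infty)$. The error is holomorphic in $u$, so Cauchy's estimates bound its derivatives. Now take $r'=r$ and $r'=1-r$.
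\end{proof}

\subsection{The energy}

We have $U'=\sigma-g$, where $g(x):=-2\Arg(1-e^{i\gamma-x})$ does not depend on $\sigma$. Since $-g'=2\sin(\gamma)/D_\gamma>0$, the function $g$ decreases from $\delta_3$ to $0$, and
\begin{equation}\label{eq:U}
U''>0,\qquad U(x)=\Delta_3x^++\Delta_4x^-+O(1),\qquad g(x)\asymp\min\left\{1,e^{-x}\right\}.
\end{equation}
For $x>0$ and $u=e^{-x}$, we have $K'(x)=\sum_a\Arg(1-\tau_au)$ and
\[
\prod_{a=1}^3(1-\tau_au)=(1-u)\left(1+(1-\lambda)u+u^2\right)-i\lambda'u(1+u).
\]
The real part is positive and $K'(x)\to0$ as $x\to\infty$. Therefore
\begin{equation}\label{eq:K}
K'(x)=-\arctan\left(\frac{\lambda'\coth\left(\frac x2\right)}{2\cosh(x)+1-\lambda}\right),\qquad(x>0).
\end{equation}
It follows that $K'(0^+)=-\frac\pi2$, and that $K>0$, $K''>0$, and $-K'(x)\asymp e^{-x}$ on $(0,\infty)$.

\begin{lem}\label{L:energy}
The function $E$ has exactly one minimizer with $x_1^*\ge\dots\ge x_N^*$. Its coordinates are distinct and real analytic in $\sigma$, and the Hessian $H$ of $E$ at $x^*$ is positive definite. Moreover,
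\begin{equation}\label{eq:Wprime}
W'(\sigma)=\ell\sum_{j=1}^Nx_j^*(\sigma).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:U} and $K>0$, the energy tends to infinity with $|x|$, so it has a minimizer. Suppose that $x_j=x_k$ for some $j\ne k$, and let $e_j$ be the $j$-th unit vector. Since $K$ is even and $K'(0^+)=-\frac\pi2$, we have, for small $h>0$,
\[
E(x+he_j)+E(x-he_j)-2E(x)\le-2\pi h+O\left(h^2\right)<0.
\]
So $x$ is not a minimizer. On the convex set $x_1>\dots>x_N$, the function $E$ is real analytic, and its Hessian is positive definite because $U''>0$ and $K''>0$. This gives uniqueness, and the implicit function theorem gives analyticity. Finally, \eqref{eq:Wprime} follows from $\partial_\sigma U(x)=x$ and $\nabla E(x^*)=0$.
\end{proof}

If all $\Delta_a=\frac\pi2$, then $U'(0)=0$ and $U(0)=2\im\Li(i)>0$. So $E>0$ in this case, and $c_N$ is indeed positive.

\section{Minor and major arcs}\label{S:arcs}

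Throughout this section $0<\beta\le1$. We put $x_j=\beta m_j/2$ and write \eqref{eq:index} as
\[
I(\sigma;\beta)=\frac{\langle F\rangle}{N!}.
\]
The function $F$ is symmetric in $s_1,\dots,s_N$. It is the product of $\prod_a\chi_0(y_a)^N$, of the {\it pair factors} $P_{|m_j-m_k|}$, which depend on $s_j/s_k$, and of $\ell$ copies of each {\it single factor} $t_3^{m_j^+}t_4^{m_j^-}Q_{|m_j|}$, which depends on $s_j$. By Lemma \ref{L:Xi} (1), each pair factor is $O(\beta^{-6})$, and each single factor is $O(\beta^{-2}e^{-|x_j|/2})$.

\subsection{The local form of the integrand}

We define
\[
S(s):=\prod_{a=1}^3\frac{s-\tau_a}{s-\tau_a^{-1}},\qquad B(s):=\frac{s-\nu}{s-\nu^{-1}}.
\]
Note that $S(\infty)=B(\infty)=1$, $S(s)S(1/s)=1$, and $B(s)B(1/s)=\nu^2$.

\begin{lem}\label{L:local}
Let $\CD\subset\C^*$ be the set $|s|\ge2$, the set $|s|\le\frac12$, or a sufficiently small disk. For the pair factor, assume that the center of the disk is not one of the $\tau_a^{\pm1}$. For the single factor, assume that it is not $\nu^{\pm1}$. Then, at the points of $\CD$ with $x\in\frac\beta2\Z$, the factor equals $\omega e^{2i\Phi/\beta}$, where $\omega$ and $\Phi$ are smooth on $\CD$, and $\Phi$ is real, is independent of $\beta$, and has bounded derivatives of positive order. Moreover, the following hold uniformly in $\beta$ and $\sigma$.
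\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*]
\item For the pair factor, $\omega$ and its derivatives are $O(1)$, and $\Phi$ has multiplier $S(s)$.
\item For the single factor, $\omega$ and its derivatives are $O(e^{-|x|/2})$, and $\Phi$ has multiplier $e^{i\sigma}B(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
First let $\CD$ be the set $|s|\ge2$ or a disk whose center has modulus at least $1$. By Lemma \ref{L:basic} (1), the factors are $P_m$ and $t_3^mQ_m$, where $t_3^m=e^{-x/2}e^{2i\sigma x/\beta}$. The arguments of the functions $\Xi_r$ are $\tau_a/s$ and $\tau_a/\overline s$ in the first case, and $\nu/s$ and $\nu/\overline s$ in the second. They stay in a compact subset of $\C\setminus[1,\infty)$. So Lemma \ref{L:Xi} (2) applies and gives the phases
\begin{equation}\label{eq:phases}
\im\sum_{a=1}^3\left(\Li\left(\frac{\tau_a}s\right)-\Li\left(\frac1{\tau_as}\right)\right),\qquad \im\left(i\sigma\log(s)+\Li\left(\frac\nu s\right)-\Li\left(\frac1{\nu s}\right)\right).
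\end{equation}
Since $s\frac{d}{ds}\Li(\tau/s)=\Log(1-\tau/s)$, their multipliers are $S(s)$ and $e^{i\sigma}B(s)$.

In the remaining cases we use $P_{-m}$ and $t_4^{-m}Q_{-m}$. This replaces $s$ by $1/s$ and $\sigma$ by $\Delta_4$. The multipliers become $S(1/s)^{-1}=S(s)$ and $(e^{i\Delta_4}B(1/s))^{-1}=e^{i\sigma}B(s)$.
\end{proof}

\subsection{Stationary points}

Lemma \ref{L:local} fails at the excluded points. We avoid these singularities by moving several variables together, in such a way that the singular factors stay constant.

\begin{Defn}
A nonempty set $Z\subset\{1,\dots,N\}$ is {\it free} at $s\in(\C^*)^N$ if $s_j\ne\nu^{\pm1}$ for all $j\in Z$, and $s_j/s_k\ne\tau_a^{\pm1}$ for all $j\in Z$, $k\notin Z$, and $1\le a\le3$. In this case we put, for $z\in\C^*$,
\[
R_Z(s,z):=\prod_{j\in Z}\left(zB(s_j)\right)^\ell\prod_{j\in Z,\ k\notin Z}S\left(\frac{s_j}{s_k}\right).
\]
The point $s$ is {\it stationary for $z$} if $R_Z(s,z)=1$ for every $Z$ that is free at $s$.
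\end{Defn}

Set $s_0:=1$ and let $\Lambda\ge2$. We call $Z$ {\it $\Lambda$-high} at $s$ if $|s_j/s_k|\ge\Lambda$ for all $j\in Z$ and $k\in\{0,\dots,N\}\setminus Z$. We call it {\it $\Lambda$-low} if $|s_j/s_k|\le\Lambda^{-1}$ for all such $j,k$. In both cases $Z$ is free, and for $|z|=1$ we have
\begin{equation}\label{eq:gap}
R_Z(s,z)=\begin{cases}z^{\ell|Z|}+O\left(\Lambda^{-1}\right)&\text{if $Z$ is $\Lambda$-high},\\ \left(z\nu^2\right)^{\ell|Z|}+O\left(\Lambda^{-1}\right)&\text{if $Z$ is $\Lambda$-low}.\end{cases}
\end{equation}

Let $s^*=s^*(\sigma):=(e^{x_1^*},\dots,e^{x_N^*})$, and put $p(s):=s_1\cdots s_N$. Every $Z$ is free at $s^*$. Near $s^*$ we may use the phases \eqref{eq:phases} for all factors of $F$, because no argument of $\Xi_r$ is close to $[1,\infty)$. We add these phases, together with the phase $NK(0)$ of the prefactor. The result is the imaginary part of a holomorphic function of $x+i\vf$ that equals $iE(x)$ for $\vf=0$. Extending $E$ holomorphically, we thus have, near $s^*$,
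\begin{equation}\label{eq:nearstar}
F=\omega\exp\left(\frac{2i}\beta\re E(x+i\vf)\right),\qquad R_{\{j\}}\left(s,e^{i\sigma}\right)=\exp\left(i(\partial_jE)(x+i\vf)\right),
\end{equation}
where $\omega$ and its derivatives are bounded. Since $R_Z=\prod_{j\in Z}R_{\{j\}}$ there, the point $s^*$ is stationary for $e^{i\sigma}$.

\begin{Defn}
A number $\sigma\in(0,\delta_3)$ is {\it regular} if the following hold with $z=e^{i\sigma}$.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} We have $z^{\ell k}\ne1$ and $(z\nu^2)^{\ell k}\ne1$ for $1\le k\le N$.
\item\label{R2} If $s$ is stationary for $z$ and $|p(s)|=p(s^*(\sigma))$, then $s$ is a permutation of $s^*(\sigma)$.
\end{enumerate}
\end{Defn}

\subsection{The minor arcs}

By a {\it cutoff} we mean a smooth function on $(\C^*)^N$, independent of $\beta$ and $\sigma$, which is bounded together with each of its derivatives.

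\begin{lem}\label{L:minor}
Let $\sigma_0$ be regular, and let $\eta$ be a cutoff that vanishes near every permutation of $s^*(\sigma_0)$. If $\psi$ is smooth and supported sufficiently close to $\sigma_0$, then, for all $M\in\N$,
\[
\int\psi(\sigma)\langle\eta F\rangle e^{-\frac{2iW(\sigma)}\beta}d\sigma\ll_{\psi,\eta,M}\beta^M.
\]
\end{lem}

\begin{proof}
By \ref{R1} and \eqref{eq:gap}, we can fix $\Lambda\ge2$ and $c>0$ such that $|R_Z(s,e^{i\sigma})-1|\ge c$ whenever $Z$ is $\Lambda$-high or $\Lambda$-low at $s$ and $\sigma$ is close to $\sigma_0$. Let $h:\R\to[0,1]$ be smooth, with $h(x)=0$ for $x\le\log\Lambda$ and $h(x)=1$ for $x\ge1+\log\Lambda$. Enumerate the cutoffs
\[
\prod_{j\in Z}\ \prod_{k\in\{0,\dots,N\}\setminus Z}h\left(\pm(x_j-x_k)\right),
\]
one for each $Z$ and each sign, as $\eta_1,\eta_2,\dots$. If some $|x_j|$ exceeds $N(1+\log\Lambda)$, then there is a gap of length at least $1+\log\Lambda$ among $x_0=0,x_1,\dots,x_N$. In that case one of these cutoffs equals $1$. Hence the last term in the finite sum
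\[
1=\eta_1+(1-\eta_1)\eta_2+\dots+\prod_k(1-\eta_k)
\]
has compact support. We multiply by $\eta$ and subdivide the last term by a finite partition of unity. By \ref{R2}, it then suffices to treat the following cases.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item A fixed set $Z$ is $\Lambda$-high on all of $\supp\eta$, or $\Lambda$-low on all of $\supp\eta$.
\item The cutoff $\eta$ is supported in a small neighborhood of a point at which some $Z$ is free and $R_Z(s,e^{i\sigma_0})\ne1$.
\item The cutoff $\eta$ is supported in a small neighborhood of a point with $\sum_jx_j\ne\sum_jx_j^*(\sigma_0)$.
\end{enumerate}

In cases (a) and (b), $R_Z(s,e^{i\sigma})$ is bounded away from $1$ on $\supp\eta$ for $\sigma$ close to $\sigma_0$. Choose $j_0\in Z$, and use as coordinates $s_{j_0}$, the ratios $s_j/s_{j_0}$ for $j\in Z\setminus\{j_0\}$, and the $s_k$ for $k\notin Z$. This change of variables preserves $\langle\,\cdot\,\rangle$. Fix all coordinates except $s_{j_0}$. The only factors of $F$ that vary are the single factors with $j\in Z$ and the pair factors with exactly one index in $Z$. Lemma \ref{L:local} applies to all of them. Their product with $\eta$ is therefore $\omega e^{2i\Phi/\beta}$, where $\Phi$ has multiplier $R_Z(s,e^{i\sigma})$ and where $\omega$ and its derivatives are $O(\prod_{j\in Z}e^{-|x_j|/2})$. All bounds are uniform in the fixed coordinates.

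We now apply Lemma \ref{L:phase} (1) in the variable $s_{j_0}$. The product of the remaining factors is $O(\beta^{-C}\prod_{k\notin Z}e^{-|x_k|/2})$, with $C$ independent of $M$. Summing and integrating over the other coordinates costs $O(\beta^{1-N})$. Thus $\langle\eta F\rangle\ll_M\beta^{M-C-N}$ for every $M\ge2$, uniformly for $\sigma$ close to $\sigma_0$.

In case (c) we integrate over $\sigma$ first. The parameters $q$, $f$, and $y_a$ do not depend on $\sigma$. So $F$ depends on $\sigma$ only through the factor $e^{i\ell\sigma\sum_jm_j}$, and the integral over $\sigma$ is
\[
\int\psi(\sigma)\exp\Bigg(\frac{2i}\beta\Bigg(\ell\sigma\sum_{j=1}^Nx_j-W(\sigma)\Bigg)\Bigg)d\sigma.
\]
By \eqref{eq:Wprime}, the derivative of the phase is bounded away from $0$ on $\supp\eta\times\supp\psi$. Integration by parts shows that this integral is $O_M(\beta^M)$ for every $M$. The claim follows since $\langle|F|\rangle\ll\beta^{-C}$ for some $C$.
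\end{proof}

\subsection{The major arcs}

\begin{lem}\label{L:major}
Let $\sigma_0\in(0,\delta_3)$. Let $\eta$ be a cutoff that is supported in a sufficiently small neighborhood of $s^*(\sigma_0)$ and equals $1$ near this point. Then, uniformly for $\sigma$ close to $\sigma_0$,
\[
\langle\eta F\rangle=A(\sigma)e^{\frac{2iW(\sigma)}\beta}+O(\beta).
\]
\end{lem}

\begin{proof}
We use \eqref{eq:nearstar}. The phase $\re E(x+i\vf)$ has a critical point at $s^*(\sigma)$, with value $W(\sigma)$ and Hessian $\operatorname{diag}(H,-H)$. If the neighborhood is small and $\sigma$ is close to $\sigma_0$, then this is the only critical point in $\supp\eta$, and the gradient is small there. So Lemma \ref{L:phase} (2) applies.

It remains to evaluate $\omega(s^*)$ up to $O(\beta)$, using Lemma \ref{L:Xi} (2). The prefactor contributes $(D_{\Delta_1}(0)D_{\Delta_2}(0))^{-N/4}$. A single factor and a pair factor, evaluated at $e^x$, contribute
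\[
\frac{e^{-\frac x2}}{|1-\nu e^{-x}|}=D_\gamma(x)^{-\frac12}\qquad\text{and}\qquad\frac{(1-e^{-x})^2}{|1-\tau_1e^{-x}||1-\tau_2e^{-x}|}=\frac{D_0(x)}{\left(D_{\Delta_1}(x)D_{\Delta_2}(x)\right)^{\frac12}},
\]
respectively. Multiplying these and dividing by $\det(H)$ gives \eqref{eq:A}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

\subsection{The case of small $\sigma$}

As $\sigma\to0^+$, the point $s^*$ escapes to infinity as fast as any stationary point can. The next lemma shows that this property singles it out.

\begin{lem}\label{L:small}
Let $\sigma>0$ be sufficiently small. If $s$ and $s'$ are stationary for $e^{i\sigma}$ and satisfy $p(s)p(s')=p(s^*(\sigma))^2$, then $s$ is a permutation of $s^*(\sigma)$.
\end{lem}

\begin{proof}
The implied constants in this proof do not depend on $\sigma$, $s$, or $s'$. Order the coordinates so that $|s_1|\ge\dots\ge|s_N|$. Put $s_{N+1}:=1$ and $v_k:=s_{k+1}/s_k$ for $1\le k\le N$, and define $v_k^*$ in the same way from $s^*$.

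We first bound $s^*$ from below. Adding the equations $\partial_jE(x^*)=0$ for $j\le k$ gives
\[
\ell k\sigma=\ell\sum_{j\le k}g(x_j^*)+2\sum_{j\le k<j'\le N}\left|K'\left(x_j^*-x_{j'}^*\right)\right|.
\]
All terms are positive. Thus $g(x_N^*)\ll\sigma$, and $|K'(x_k^*-x_{k+1}^*)|\ll\sigma$ for $k<N$. By \eqref{eq:U} and \eqref{eq:K},
\begin{equation}\label{eq:lower}
v_k^*\ll\sigma\quad(1\le k\le N),\qquad\text{and so}\qquad p(s^*)\gg\sigma^{-\frac{N(N+1)}2}.
\end{equation}

Next we bound $s$ from above. Let $\Lambda_k:=|s_k|/\max\{1,|s_{k+1}|\}$. If $\Lambda_k\ge2$, then $\{1,\dots,k\}$ is $\Lambda_k$-high. Since $s$ is stationary, \eqref{eq:gap} then gives $\sigma\ll|e^{i\ell k\sigma}-1|\ll\Lambda_k^{-1}$. So $\Lambda_k\ll\sigma^{-1}$ in all cases, and descending induction yields
\begin{equation}\label{eq:upper}
|s_k|\ll\sigma^{-(N+1-k)},\qquad(1\le k\le N).
\end{equation}
The same argument shows that $|p(s')|\ll\sigma^{-N(N+1)/2}$. The hypothesis and \eqref{eq:lower} now imply $|p(s)|\gg\sigma^{-N(N+1)/2}$. Hence each bound in \eqref{eq:upper} is attained up to a constant, and $v_k\ll\sigma$ for all $k$.

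In particular, the sets $\{1,\dots,k\}$ are free at $s$. So both $v$ and $v^*$ solve the system
\[
G_k(v):=\prod_{j\le k}B\left(\frac1{v_j\cdots v_N}\right)^\ell\prod_{j\le k<j'\le N}S\left(\frac1{v_j\cdots v_{j'-1}}\right)=e^{-i\ell k\sigma},\qquad(1\le k\le N).
\]
The $G_k$ do not depend on $\sigma$ and are holomorphic near $v=0$, where
\[
G_k(v)=1-2i\lambda'v_k+O\left(|v|^2\right)\quad(k<N),\qquad G_N(v)=1-2i\ell\sin(\gamma)v_N+O\left(|v|^2\right).
\]
As $\lambda'>0$ and $\sin(\gamma)>0$, the map $(G_1,\dots,G_N)$ is injective on a fixed neighborhood of $0$. Therefore $v=v^*$ for small $\sigma$, which means that $s=s^*$.
\end{proof}

\subsection{The general case}

\begin{prop}\label{P:regular}
All but finitely many $\sigma\in(0,\delta_3)$ are regular.
\end{prop}

\begin{proof}
Only finitely many $\sigma$ violate \ref{R1}, so we consider \ref{R2}. Let $\Gamma\subset(\C^*)^N\times\C^*$ be the Zariski closure of the arc
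\[
\left\{\left(s^*(\sigma),e^{i\sigma}\right):0<\sigma<\delta_3\right\}.
\]
The arc is real analytic, and the real analytic functions on an interval form an integral domain. Hence $\Gamma$ is irreducible. Consider the set of $(s,z)$ at which every singleton is free, $R_{\{j\}}(s,z)=1$ for all $j$, and the Jacobian of these $N$ equations with respect to $s$ is invertible. It is a locally closed subvariety of pure dimension one. It contains the arc, by \eqref{eq:nearstar} and $\det(H)\ne0$. Thus $\Gamma$ is an irreducible curve.

Let $Y$ be the set of $(s^\circ,z)\in\Gamma$ for which there exist $s$ and $s'$, both stationary for $z$, such that
\[
p(s)p(s')=p(s^\circ)^2\qquad\text{and}\qquad\text{$s$ is not a permutation of $s^\circ$.}
\]
Being stationary is a finite Boolean combination of polynomial equations in $(s,z)$. By Chevalley's theorem, projections of constructible sets are constructible \cite[Exercise II.3.19]{Har}. So $Y$ is a constructible subset of an irreducible curve, and therefore it is finite or has finite complement. By Lemma \ref{L:small}, it misses infinitely many points of $\Gamma$. Hence $Y$ is finite.

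Now suppose that \ref{R2} fails for $\sigma$ and a point $s$, and put $z=e^{i\sigma}$. The same sets are free at $s$ and at $\overline s$. Since $|z|=1$, we have $R_Z(\overline s,z)=1/\overline{R_Z(s,z)}$. So $s':=\overline s$ is also stationary for $z$, and $p(s)p(s')=p(s^*(\sigma))^2$. This shows that $(s^*(\sigma),e^{i\sigma})\in Y$, which leaves only finitely many possibilities for $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\CE$ be the set of $\sigma$ that are not regular. It is finite by Proposition \ref{P:regular}. By a partition of unity, it suffices to treat $\psi$ supported in a small neighborhood of a regular $\sigma_0$. Take a cutoff as in Lemma \ref{L:major} whose $N!$ permuted copies have disjoint supports. Since $F$ is symmetric, these copies together contribute $A(\sigma)e^{2iW(\sigma)/\beta}+O(\beta)$ to $I(\sigma;\beta)=\langle F\rangle/N!$. Lemma \ref{L:minor} applies to $1$ minus their sum, and the theorem follows.
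\end{proof}

\section{Proofs of Theorems \ref{T:coefficients} and \ref{T:Cardy}}\label{S:applications}

We first determine the size of the minimal energy.

\begin{lem}\label{L:largeN}
The asymptotic formula \eqref{eq:largeN} holds.
\end{lem}

\begin{proof}
Here the implied constants depend only on $\Delta$ and $\ell$. Since $\delta_1+\delta_2+\delta_3=2\pi$,
\[
\kappa:=\int_\R K(x)dx=2\sum_{a=1}^3\sum_{n\ge1}\frac{\sin(n\delta_a)}{n^3}=\frac16\sum_{a=1}^3\delta_a(\pi-\delta_a)(2\pi-\delta_a)=\frac{\delta_1\delta_2\delta_3}2.
\]
Put
\[
U_0(x):=\ell\left(\Delta_3x^++\Delta_4x^-\right),\qquad\mu:=\sqrt{2\ell\Delta_1\Delta_2\Delta_3\Delta_4N},\qquad\varrho:=\frac{(\mu-U_0)^+}{2\kappa}.
\]
Direct integration gives $\int\varrho=N$ and $\kappa\int\varrho^2=\frac13\mu N$. We have $U_0+2\kappa\varrho\ge\mu$, with equality on $\supp\varrho$, so $\int U_0\varrho=\frac13\mu N$ as well. The function $\varrho$ has Lipschitz constant $O(1)$, and $K$ decays exponentially. Therefore
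\[
K*\varrho=\kappa\varrho+O(1),\qquad\int(K*\varrho)\varrho=\tfrac13\mu N+O(N).
\]
Averaging $E$ over independent points with density $\varrho/N$, and using \eqref{eq:U} and $K>0$, we obtain
\[
W_N(\Delta)\le\int U_0\varrho+\int(K*\varrho)\varrho+O(N)=\tfrac23\mu N+O(N).
\]

For the lower bound, note that $K$ is even, continuous, convex on $(0,\infty)$, and tends to $0$. By P\'olya's criterion \cite[Section XV.3]{Fel}, it is positive definite. We apply this to the difference of $\varrho(x)dx$ and the sum of the unit masses at $x_1,\dots,x_N$. This gives
\[
\sum_{j,k}K(x_j-x_k)\ge2\sum_j(K*\varrho)(x_j)-\int(K*\varrho)\varrho.
\]
Consequently,
\[
E(x)\ge\sum_j\left(U_0(x_j)+2\kappa\varrho(x_j)\right)-\tfrac13\mu N-O(N)\ge\tfrac23\mu N-O(N).\qedhere
\]
\end{proof}

By Lemma \ref{L:basic} (2), the function $\CJ_\psi$ is holomorphic on the right half-plane. For each $\theta<\frac\pi2$ there is a constant $C_1$ such that
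\begin{equation}\label{eq:Jcrude}
\CJ_\psi(\beta)\ll e^{\frac{C_1}{|\beta|}},\qquad(0\le\Arg(\beta)\le\theta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:Cardy}]
For $k\in\N$, let $\Sigma_k$ be the set of $\sigma\in(0,\delta_3)$ such that
\[
\left|I(\sigma;\beta)e^{-\frac{2iW(\sigma)}\beta}\right|\le\left(1-\frac1k\right)A(\sigma)\qquad\text{whenever }\Arg(\beta)=\theta\text{ and }|\beta|\le\frac1k.
\]
This set is closed in $(0,\delta_3)$. Suppose that it contains an interval. Choose a smooth $\psi\ge0$, supported in this interval and away from $\CE$, with $\int\psi A=1$. Then $\CJ_\psi(\beta)\to1$ as $\beta\to0^+$ by Theorem \ref{T:main}, while $|\CJ_\psi(re^{i\theta})|\le1-\frac1k$ for small $r$. This contradicts Lemma \ref{L:Lindelof}.

So each $\Sigma_k$ is nowhere dense. By Baire's theorem, the complement of $\bigcup_k\Sigma_k$ is a dense $G_\delta$ set, and the claimed inequality holds on it. The remaining assertion is Lemma \ref{L:largeN}.
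\end{proof}

For the coefficients, we replace Lemma \ref{L:Lindelof} by an argument that works at a single scale.

\begin{proof}[Proof of Theorem \ref{T:coefficients}]
The formula for $c_N^2$ follows from Lemma \ref{L:largeN}. Now fix $N$ and $\e$, take $\Delta_1=\Delta_2=\frac\pi2$, and put $c:=(1-\e)c_N$. Since $W$ is continuous and $W(\frac\pi2)=c_N^2$, we can choose $\psi\ge0$ as in Theorem \ref{T:main} with $\int\psi A=1$ and $W\ge(1-\frac\e2)c_N^2$ on $\supp\psi$.

Let $\Lambda\ge6$ be a large constant. We derive a contradiction, for all large $T$, from the assumption
\begin{equation}\label{eq:assume}
d_N(n)\le e^{c\sqrt n}\qquad\text{for all }\ \Lambda^{-4}T^2\le n\le\Lambda^4T^2.
\end{equation}
This proves the theorem with $X=\Lambda^{-4}T^2$ and $C=\Lambda^8$.

Let $\beta=e^{\pi i/4}/(rT)$ with $\Lambda^{-1}\le r\le\Lambda$, and put $b:=\re(\beta)=1/(\sqrt2rT)$. We have
\[
|I(\sigma;\beta)|\le\sum_{n\ge0}(n+1)^3d_N(n)e^{-\frac{bn}4}.
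\]
In the range \eqref{eq:assume} we use $c\sqrt n-\frac{bn}4\le\frac{c^2}b$. Outside this range we use $d_N(n)\ll e^{C_0\sqrt n}$. For smaller $n$, we have $C_0\sqrt n\le C_0rT/\Lambda\le c^2/b$ if $\Lambda$ is large. For larger $n$, we have $b\sqrt n\ge\Lambda/\sqrt2$, so $C_0\sqrt n-\frac{bn}4\le-\sqrt n$ if $\Lambda$ is large. Hence $I(\sigma;\beta)\ll_\Lambda T^8\exp(\sqrt2c^2rT)$. Now $|e^{-2iW/\beta}|=\exp(-\sqrt2WrT)$ and $c^2\le(1-\e)c_N^2$, so
\begin{equation}\label{eq:Jsmall}
\CJ_\psi\left(\frac{e^{\frac{\pi i}4}}{rT}\right)\ll_\Lambda T^8\exp\left(-\frac{\e c_N^2rT}{\sqrt2}\right),\qquad\left(\Lambda^{-1}\le r\le\Lambda\right).
\end{equation}

Put $\alpha:=\e c_N^2/20$, and define
\[
G_T(\beta):=\exp\left(-\alpha T\left((\beta T)^{\frac32}+(\beta T)^{-\frac32}-2\right)\right),\qquad\mathcal M_T:=\int_0^\infty\CJ_\psi(\beta)G_T(\beta)\frac{d\beta}\beta.
\]
The positive measure $G_T(\beta)\frac{d\beta}\beta$ has mass $\asymp T^{-1/2}$, and its mass on $\beta\ge2/T$ is exponentially small. By Theorem \ref{T:main} and \eqref{eq:Jcrude}, the function $\CJ_\psi$ is bounded on $(0,\infty)$ and tends to $1$ at $0$. Thus
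\begin{equation}\label{eq:Mlarge}
|\mathcal M_T|\gg T^{-\frac12}.
\end{equation}

By \eqref{eq:Jcrude} and the decay of $G_T$ at $0$ and $\infty$, we may rotate the path of integration to $\beta=e^{\pi i/4}/(rT)$ with $r>0$. Write $u:=r^{3/2}+r^{-3/2}$. Since $\cos(\frac{3\pi}8)>\frac13$, on this ray we have
\[
|G_T(\beta)|\le\exp\left(-\alpha T\left(\tfrac u3-2\right)\right).
\]
If $u\le12$, then $\frac16<r<6$, and \eqref{eq:Jsmall} gives
\[
\CJ_\psi(\beta)G_T(\beta)\ll_\Lambda T^8\exp\left(-\e c_N^2T\left(\frac1{6\sqrt2}-\frac1{10}\right)\right).
\]
If $u\ge12$, then $|G_T(\beta)|\le e^{-\alpha Tu/6}$, and we claim that $\CJ_\psi(\beta)\ll_\Lambda T^8e^{\alpha Tu/12}$. For $\Lambda^{-1}\le r\le\Lambda$ this follows from \eqref{eq:Jsmall}. For all other $r$ we have $u\ge r\sqrt\Lambda$, so it follows from \eqref{eq:Jcrude} once $\sqrt\Lambda\ge12C_1/\alpha$. Hence $\mathcal M_T$ is exponentially small in $T$. This contradicts \eqref{eq:Mlarge}.
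\end{proof}

\section{Open problems}\label{S:open}

The following questions remain.
\begin{enumerate}[leftmargin=*]
\item Is the lower bound in Theorem \ref{T:coefficients} asymptotically sharp as $N\to\infty$? The proof of Lemma \ref{L:basic} gives only $\limsup_{n\to\infty}n^{-1/2}\log d_N(n)\ll_\ell N$.
\item Does the lower bound hold uniformly for $n\asymp N^{3/2}$, which is the range of black holes of fixed size?
\item Does it hold for the coefficients of the specialization $I_N(t,t,t,t)$? Our proof needs an average over $\Delta_3$.
\item Is there an analogue of Theorem \ref{T:main} for the ABJM index at arbitrary level, where the saddle point is not real?
\end{enumerate}

\end{document}
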